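\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thrm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{examples}{Examples}
\newtheorem*{defn}{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\var}{\mathcal{V}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tB}{\widetilde{\mathbf{B}}}
\newcommand{\tZ}{\widetilde{\mathbf{Z}}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oL}{\overline{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\Spec}{Spec}
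\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Prime factors of filtered algebras and their associated graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every prime factor of a connected filtered complex algebra with affine commutative associated graded ring acquires a semiprime associated graded ring after a bounded change of filtration, and a prime one if there are finitely many symplectic leaves. This strengthens the irreducibility theorem of Joseph, Ginzburg and Martino, which we also extend to algebras with infinitely many leaves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $A$ be a filtered $\C$-algebra such that $\gr A$ is affine and commutative. If $I$ is a prime ideal of $A$ then $\gr I$ need not be prime, and one wants to know how much of primeness survives. For primitive ideals in the enveloping algebra of a semisimple Lie algebra, Borho and Brylinski \cite{BB} and Joseph \cite{J} showed that the variety $\var(\gr I)$ is irreducible. Adapting a proof of Vogan \cite{Vo}, Ginzburg \cite{Gi} obtained the same conclusion for primitive ideals whenever $\Spec\gr A$ has finitely many symplectic leaves. Martino \cite{Ma} extended it to prime and Poisson prime ideals.

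\subsection{} Martino's theorem has two limitations. Its conclusion concerns only the radical of $\gr I$, so it says nothing about the elements of $A/I$ whose symbols are nilpotent. Its hypothesis excludes algebras with parameters, such as the enveloping algebra itself before a central character is fixed.

\subsection{} We remove the first limitation by changing the degrees of the elements of $A/I$ by a bounded amount. Our main result contains the following.\medskip
\begin{center}
\textit{After a bounded change of filtration, $\gr(A/I)$ is always semiprime.\\ Under Martino's hypotheses it is prime.}
\end{center}\medskip
As for the second, it is enough that one fibre of $\var(\gr I)$ over the centre, the null fibre, should contain an open leaf with no boundary divisor. We prove that this fibre is then irreducible, and that so is every fibre once the centre has been normalised. Moreover the minimal primes of the new associated graded ring correspond exactly to the branches at infinity of the centre (Theorem \ref{Main}). Thus all reducibility comes from the centre.

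As one application, the square of the Goldie rank of $A/I$ divides the multiplicity of every component of $\var(\gr I)$. This needs no hypothesis on leaves.

\subsection{} For commutative $A$ the assertion about semiprimeness is classical: it is a form of the finiteness of normalisation, see Rees \cite{R}. In the noncommutative case Ardakov \cite{Ar} used microlocalisation and maximal orders to construct a valuation which is continuous for the given filtration. We use orders in a similar way. The new point is that finitely many valuations recover the filtration up to a constant.

For primitive ideals of semisimple Lie algebras and of symplectic reflection algebras, Losev \cite{L1,L2} proved that the corresponding ideals of the slice algebra form one orbit of a finite group. This is the closest precedent we know for the assertion about primeness; see also \cite{LP}. The functor in \ref{functor} is an abstract substitute for the restriction functors of \cite{L1,L2,L3}, and Proposition \ref{alg} is a version with several parameters of Vogan's finiteness argument. The statement about fibres has its commutative models in work of Kostant \cite{Ko}, Borho and Kraft \cite{BK} and Katsylo \cite{Ka}.

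Section \ref{main} contains the definitions and the statement of the theorem, and Section \ref{appl} its applications. The tools are developed in Section \ref{Prelim} and the proof is completed in Section \ref{proof}.

\section{The Main Theorem}\label{main}

\subsection{Filtrations}
As in \cite{Ma}, an exhaustive algebra filtration $0=\F_{-1}\subseteq\F_0\subseteq\F_1\subseteq\cdots$ of a $\C$-algebra $A$ is \textit{suitable} if $\F_0=\C$ and $\gr A$ is affine and commutative. We put $X=\Spec\gr A$, and we give all varieties their reduced structure. A non-zero factor $B=A/I$ inherits a suitable filtration, also written $\F$, with degree function $\deg$. Its Rees algebra is $\bB=\bigoplus_j\F_j\hbar^j\subseteq B[\hbar^{\pm1}]$.

\begin{defn}
An algebra filtration $\F'$ of $B$, indexed by $\frac1e\Z$ for some $e\geq1$, is \textit{equivalent} to $\F$ if there is a constant $c$ such that its degree function satisfies
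\[ \deg b-c\leq\deg' b\leq\deg b\qquad\text{for all non-zero } b\in B. \]
We write $\gr'B$ for its associated graded ring. There is a natural homomorphism $\gr A\to\gr'B$.
\end{defn}

\subsection{Brackets and Casimirs}\label{cas}
A \textit{proto-Poisson bracket} on $A$ is a Lie bracket $\langle-,-\rangle$ which is a derivation in each variable, together with an integer $d$ such that $\langle\F_i,\F_j\rangle\subseteq\F_{i+j+d}$ for all $i,j$. It induces a Poisson bracket of degree $d$ on $\gr A$. This is the notion of \cite{Ma}, except that we allow the bracket to be zero and $d$ not to be minimal. The main examples are commutators and Poisson brackets. An ideal $I$ is a $\langle-,-\rangle$-\textit{ideal} if $\langle A,I\rangle\subseteq I$. For the commutator, and for the zero bracket, this holds for every ideal.

A \textit{Casimir} is a central element $z\in A$ with $\langle A,z\rangle=0$. Fix Casimirs $z_i\in\F_{d_i}$, where $1\leq i\leq m$ and $d_i>0$. We allow $m=0$. The \textit{null fibre} $X_0\subseteq X$ is the zero set of their symbols in degrees $d_i$.

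Let $I$ be a prime $\langle-,-\rangle$-ideal, and put
\[ B=A/I,\qquad V=\var(\gr I),\qquad V_0=V\cap X_0. \]
The \textit{Casimir field} $K$ consists of the central elements of the Goldie quotient ring $Q(B)$ which are killed by all the derivations $\langle b,-\rangle$. Let $Z\subseteq B$ be the subalgebra generated by the images of the $z_i$, and let $\bZ\subseteq\bB$ be generated by $\hbar$ and the $z_i\hbar^{d_i}$. Let $\tZ$ be the integral closure of $\bZ$ in $K[\hbar^{\pm1}]$, a graded ring, and put
\[ S=\Spec\,\tZ/\hbar\tZ . \]
When $K$ is finite over $\Frac Z$, the variety $S$ is the asymptotic cone of the normalisation of $\Spec Z$ in $K$. Its components are the branches at infinity of the centre.

\begin{defn}
A \textit{large leaf} of $V_0$ is a smooth irreducible Zariski open subset $L\subseteq V_0$ on which the Poisson bracket is non-degenerate, and such that $\oL\setminus L$ is empty or has codimension at least two in $\oL$.
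\end{defn}

If $X_0$ has finitely many symplectic leaves then $V_0$ has a large leaf, because the leaves are then algebraic \cite[Proposition 3.7]{BrGo} and have even dimension.

\subsection{}\label{Main} In this notation our result reads as follows.

\begin{thrm}
Let $A$ be a $\C$-algebra with a suitable filtration and a proto-Poisson bracket, and let $I$ be a prime $\langle-,-\rangle$-ideal.
\begin{enumerate}
\item The algebra $B=A/I$ has an equivalent filtration such that $\gr'B$ is semiprime. The image of $\gr A$ in $\gr'B$ is central, and $\gr'B$ is a finite module over it.
\end{enumerate}
Suppose in addition that $V_0$ has a large leaf $L$.
\begin{enumerate}\setcounter{enumi}{1}
\item $V_0=\oL$. In particular $V_0$ is irreducible.
\item The field $K$ is finite over $\Frac Z$. There is a closed subvariety $\widetilde V\subseteq V\times S$, finite and surjective over $V$, such that every fibre of $\widetilde V\to S$ is irreducible, and is the closure of a symplectic leaf of dimension $\dim L$.
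\item The filtration in $(1)$ can be chosen so that the minimal primes of $\gr'B$ are in bijection with the irreducible components of $S$. There is an equivalent filtration with prime associated graded ring if and only if $S$ is irreducible.
\end{enumerate}
\end{thrm}

Martino's theorem is part (2) in the case where $m=0$ and $X$ has finitely many leaves.

\begin{examples}
i) The filtration has to be changed, and $\gr'B$ cannot be required to be commutative. This is seen already for the factor $M_2(\C)$ of $\mathcal U(\mathfrak{sl}_2)$.

ii) Fractional degrees are needed. Let $B=\C[x,y]$ with $\{x,y\}=1$, and let $\F_j$ consist of the polynomials of degree at most $2j$. Then $X$ is a quadric cone with two leaves. If $\gr'B$ is reduced then $\deg'x=\lim_k\deg(x^k)/k=\frac12$.

iii) The condition on $\oL\setminus L$ cannot be omitted. Filter the simple algebra of differential operators on $\C^\times$ by putting $x$, $x^{-1}$ and $x\partial$ in degree one, and take $m=0$. Then $K=\C$, but $V$ is the union of two planes. Each contains an open leaf whose boundary is a line.

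iv) The centre does cause reducibility. Let $A$ be the polynomial ring in $z_1,z_2$ over the first Weyl algebra, with all four generators in degree one, and let $I=(z_1z_2-1)$. Then $S$ is a pair of lines and $V=\C^2\times S$.
\end{examples}

\section{Applications}\label{appl}

\subsection{} We begin with the setting of \cite{Gi,Ma}. It includes the central reductions of $\mathcal U(\fg)$ for $\fg$ semisimple, the spherical symplectic reflection algebras $eH_{t,\mathbf c}e$ of \cite{EG}, and the centres $Z_{0,\mathbf c}$.

\begin{cor}
Suppose that $X$ has finitely many symplectic leaves. A proper $\langle-,-\rangle$-ideal $I$ is prime if and only if $A/I$ has an equivalent filtration with prime associated graded ring. In that case there is a constant $c$ such that for all non-zero $a,b\in A/I$,
\[ \deg(axb)\geq\deg a+\deg b-c\qquad\text{for some }x\in\F_c . \]
If $A/I$ is commutative one may take $x=1$.
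\end{cor}

\begin{proof}
If $\gr'B$ is prime then so is $B$. Conversely let $I$ be prime and take $m=0$. Part (3) of the theorem gives $K=\C$, so $S$ is a point and $\gr'B$ is prime by (4). Choose $x_1,\dots,x_s\in B$ whose symbols generate $\gr'B$ as a module over its centre. Then $\deg'(ax_ib)=\deg'a+\deg'x_i+\deg'b$ for some $i$, and the inequality follows. In the commutative case $\gr'B$ is a domain.
\end{proof}

\subsection{} The next corollary applies, for instance, to every prime ideal in the enveloping algebra of any finite dimensional complex Lie algebra. For primitive ideals and semisimple Lie algebras it follows from results of Losev \cite{L1} and Premet \cite{P}.

\begin{cor}
Let $A$ have a suitable filtration and let $I$ be a prime ideal. Then the square of the Goldie rank of $A/I$ divides the multiplicity of $\gr(A/I)$ along each component $Y$ of $V$. In particular $I$ is completely prime if one of these multiplicities is squarefree.
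\end{cor}

\begin{proof}
Apply part (1) with the zero bracket. The localisation of $\gr'B$ at the generic point of $Y$ is a product $\prod_iM_{n_i}(\Delta_i)$, where the $\Delta_i$ are finite dimensional division algebras over $\C(Y)$. Multiplicities do not depend on the choice of good filtration, so the one in question is $\sum_in_i^2[\Delta_i:\C(Y)]$.

Given a finitely generated left $B$-module $M$, choose a filtration which is good for $\F'$. Let $\lambda_i(M)$ be the length over $M_{n_i}(\Delta_i)$ of the corresponding summand of the localisation of $\gr M$. As usual $\lambda_i$ is well defined and additive. It therefore vanishes on $B/Bs$ for regular $s$, and so on torsion modules. Hence $\lambda_i(M)$ is a fixed integer times the length of $Q(B)\otimes_BM$. Taking $M=B$, we see that the Goldie rank divides $n_i$.
\end{proof}

\subsection{} We turn to algebras with infinitely many leaves.

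\begin{cor}
Let $\fg$ be a semisimple Lie algebra, and let $I$ be any prime ideal of $\mathcal U(\fg)$ or any Poisson prime ideal of $\C[\fg^*]$. Then $V$ meets the nilpotent cone in the closure of a single orbit, and $V$ is a union of closures of coadjoint orbits of that same dimension. The variety $V$ has at most as many components as $S$.
\end{cor}

\begin{proof}
Let the $z_i$ be the standard generators of the algebra of invariants. Then $X_0$ is the nilpotent cone, which has finitely many leaves, and parts (2) and (3) apply. By (4), $V$ is the support of a finite $\gr A$-algebra having as many minimal primes as $S$ has components.
\end{proof}

For primitive $I$ this is the theorem of \cite{BB,J}. At the other extreme, for $I=0$, part (3) becomes Kostant's theorem that all fibres of the adjoint quotient are irreducible \cite{Ko}.

\subsection{Symplectic reflection algebras}
Let $G$ be a finite group of symplectic transformations of a vector space $\mathbf v$. Let $A=eH_{t,\mathbf c}e$, where $t\in\{0,1\}$ but the parameters $\mathbf c$ are now indeterminates. Put $G$, $\mathbf v$ and $\mathbf c$ in degrees $0$, $1$ and $2$. Use the commutator if $t=1$ and the Poisson bracket of \cite{EG} if $t=0$, with $d=-2$.

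\begin{cor}
For every prime $\langle-,-\rangle$-ideal of $A$, the intersection of $V$ with $\{\mathbf c=0\}=\mathbf v/G$ is the closure of one symplectic leaf, and parts $(3)$ and $(4)$ of Theorem \ref{Main} hold.
\end{cor}

\begin{proof}
By \cite[Theorems 1.3 and 1.6]{EG}, $\gr A$ is the commutative algebra $eH_{0,\mathbf c}e$ with indeterminate $\mathbf c$. Take the $z_i$ to be the parameters. Then $X_0$ is $\mathbf v/G$ with its usual bracket, which has finitely many leaves \cite[Proposition 7.4]{BrGo}.
\end{proof}

\section{Preliminaries to the proof of Theorem \ref{Main}}\label{Prelim}

\subsection{}\label{facts}
Keep the notation of \ref{cas}. Put $R=\gr B=\bB/\hbar\bB$ and $n=\dim V$. The algebra $\bB$ is prime and Noetherian, of Gelfand--Kirillov dimension $n+1$. Let $\D$ be the set of derivations
\[ \hbar^{i+d}\langle a,-\rangle\quad\text{and}\quad\hbar^{i-1}[a,-]\qquad(a\in\F_i,\ i\geq0) \]
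of $\bB$. They are homogeneous and $\bZ$-linear, and those of the first kind induce the Hamiltonian vector fields on $V$. We call a subspace \textit{stable} if it is preserved by $\D$ and by the action of $\C^\times$ which defines the grading.

We use the following standard facts without further comment. Ideals generated by central elements have the Artin--Rees property. A derivation of a Noetherian $\C$-algebra preserves its minimal primes \cite[3.3.3]{D}. If the algebra is commutative and the derivation acts compatibly on a finitely generated module, then it preserves the associated primes of the module, and the submodule of sections supported on any closed set (see \cite[\S4]{Ma}). If a finitely generated left $\bB$-module $M$ is killed by a power of $\hbar$, then $\supp M\subseteq V$ is the union of the supports of the $R$-modules $\hbar^kM/\hbar^{k+1}M$.

We also quote two finiteness theorems. The first is Gabber's maximality principle.

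\begin{thrm}
{\rm(a) \cite[Theorem 2.19 and \S6]{YZ}} Let $N$ be a module over an algebra with a suitable filtration, all of whose non-zero submodules have Gelfand--Kirillov dimension $s$. Let $N_0\subseteq N$ be finitely generated. Then the sum of the finitely generated submodules $N'\supseteq N_0$ with $\mathrm{GKdim}\,N'/N_0\leq s-2$ is finitely generated.

{\rm(b) \cite[5.11.1]{Gr}} Let $N$ be a finitely generated module over an affine commutative $\C$-algebra, and let $U$ be an open subset of the spectrum. Suppose that $Y\setminus U$ is empty or has codimension at least two in $Y$, whenever $Y$ is the closure of an associated prime of $N$ lying in $U$. Then the module of sections of $N$ over $U$ is finitely generated.
\end{thrm}

Part (a) applies to $\bB$, since putting $\F_i\hbar^j$ in degree $i+j$ gives a suitable filtration with associated graded ring $R[\hbar]$.

\subsection{Localisation}\label{loc}
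Let $\Sigma$ be the set of elements of $\bB$ whose image in $R$ lies in no prime of dimension $n$.

\begin{lem}
The set $\Sigma$ is an Ore set of regular elements. Put $\Lambda=\Sigma^{-1}\bB$ and $Q=\Lambda[\hbar^{-1}]$. Then $\Lambda/\hbar\Lambda$ is Artinian, $Q$ is simple Artinian, and $\Lambda\cap B[\hbar^{\pm1}]$ is a finitely generated left $\bB$-module.
\end{lem}

\begin{proof}
Let $s\in\Sigma$ and $b\in\bB$, and let $M$ be the submodule of $\bB/\bB s$ generated by $b$. By Artin--Rees, $M/\hbar M$ is a subquotient of some $\bB/(\bB s+\hbar^k\bB)$, so its support has dimension less than $n$. By prime avoidance the annihilator of the generator of $M$ meets $\Sigma$. This is the left Ore condition, and the right one is symmetric. In a prime Noetherian ring an Ore set not containing $0$ consists of regular elements.

The ring $\Lambda/\hbar\Lambda=\Sigma^{-1}R$ is Artinian, and $\hbar$ lies in the Jacobson radical of $\Lambda$ because $\Sigma+\hbar\bB=\Sigma$. By Nakayama's lemma, sending a left ideal $U$ of $Q$ to the image of $U\cap\Lambda$ in $\Lambda/\hbar\Lambda$ preserves strict inclusions. So the prime ring $Q$ is Artinian.

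Every finitely generated submodule of $(\Lambda\cap B[\hbar^{\pm1}])/\bB$ is $\Sigma$-torsion and is killed by a power of $\hbar$, so it has dimension at most $n-1$. All non-zero submodules of $B[\hbar^{\pm1}]$ have dimension $n+1$, since $\bB$ is prime. Now apply Theorem \ref{facts}(a).
\end{proof}

\subsection{Valuations}\label{val}
Call a subset of $Q$ \textit{bounded} if it lies in some $\hbar^{-k}\Lambda$. Call a ring $\Lambda\subseteq\Omega\subseteq Q$ \textit{integral} if each finite subset of $\Omega$ generates, together with $\Lambda$, a bounded ring. By Zorn's lemma there is a maximal stable integral ring $\Omega$, which we fix. We do not yet know that $\Omega$ is bounded. Its \textit{fractional ideals} are the sets $\hbar^{-k}\fa$, where $\fa$ is a non-zero two-sided ideal.

\begin{prop}
The ring $\Omega/\hbar\Omega$ has finite length over $\Lambda$. The ring $\Omega$ has finitely many maximal ideals $\fM_1,\dots,\fM_r$. Its fractional ideals are stable, and form the free abelian group generated by the $\fM_i$.
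\end{prop}

\begin{proof}
If $\Omega_0\supseteq\Lambda$ is a bounded ring then $\Omega_0/\Lambda$ has finite length, so $\Omega_0/\hbar\Omega_0$ has the same length as $\Lambda/\hbar\Lambda$, on either side. As $\Omega$ is a directed union of such rings, $\Omega/\hbar\Omega$ has at most this length. It is non-zero because the powers of $\hbar^{-1}$ are unbounded. Since $Q$ is simple, every non-zero ideal of $\Omega$ contains a power of $\hbar$. It therefore has Artinian factor ring and is finitely generated on both sides. In particular the maximal ideals of $\Omega$ are those of $\Omega/\hbar\Omega$. They are finite in number, so they are fixed by the divisible group $\C^\times$, and they are preserved by $\D$.

Let $\fM$ be one of them. We show that the stable ring $\Omega'=\{q\in Q:q\fM\subseteq\fM\}$ is integral. Write $\fM=\sum_{j=1}^s m_j\Omega$ with $m_1=\hbar$, and let $q_1,\dots,q_l\in\Omega'$. The right $\Lambda$-module generated by the sets $\Lambda m_j$ and the elements $q_im_j$ is bounded, hence finitely generated. It therefore lies in $N=\sum_jm_j\Omega_0$ for some bounded ring $\Lambda\subseteq\Omega_0\subseteq\Omega$. So $\Lambda$ and the $q_i$ preserve $N$, and the ring they generate lies in the bounded set $\hbar^{-1}N$. By maximality $\Omega'=\Omega$. Likewise $\{q:\fM q\subseteq\fM\}=\Omega$.

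Put $\fM^*=\{q:q\fM\subseteq\Omega\}$ and suppose that $\fM^*\neq\Omega$. Then the ideal $\fM^*\fM$ properly contains $\fM$, so it is $\Omega$. Hence $\fM\fM^*\fM=\fM$, which gives $\fM\fM^*\subseteq\Omega$, and then $\fM\fM^*=\Omega$ in the same way. Thus $\fM$ is invertible.

Now let $\fa$ be a proper invertible ideal. The right $\Omega/\fa$-module $\fa^{-1}/\Omega$ has a simple submodule, so $\fM^*\neq\Omega$ for some $\fM\supseteq\fa$. Then $\fa\fM^{-1}$ is an invertible ideal properly containing $\fa$. By induction on length, $\hbar\Omega$ is a product of invertible maximal ideals. Every maximal ideal contains $\hbar$, so all are invertible. Unique factorisation of ideals now follows as for Dedekind domains; see \cite[\S5.2]{MR}. Products and inverses of stable fractional ideals are stable.
\end{proof}

Write $\hbar\Omega=\prod_i\fM_i^{e_i}$, where $e_i\geq1$. For non-zero $q\in Q$ let $v_i(q)$ be the exponent of $\fM_i$ in $\Omega q\Omega$, and put
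\[ \nu(q)=\min_i v_i(q)/e_i,\qquad \bB^+=\Omega\cap B[\hbar^{\pm1}]. \]
Then $v_i(q+q')\geq\min(v_i(q),v_i(q'))$ and $v_i(qq')\geq v_i(q)+v_i(q')$, and $\nu(\hbar q)=\nu(q)+1$. The sets $Q_{\geq\lambda}$ and $Q_{>\lambda}$ defined by $\nu$ are fractional ideals, and $Q_{\geq0}=\Omega$. For every fractional ideal $\fa$ the intersection $\fa\cap B[\hbar^{\pm1}]$ is graded, its localisation at $\Sigma$ is $\fa$, and
\begin{equation}\label{central}
[\bB,\fa]\subseteq\hbar\fa .
\end{equation}

\begin{lem}
Given $i$ and non-zero $a,b\in Q$, there is a homogeneous $x\in\bB^+$ such that $v_i(axb)=v_i(a)+v_i(b)$.
\end{lem}

\begin{proof}
Since $(\Omega a\Omega)(\Omega b\Omega)=\sum_{x\in\Omega}\Omega axb\Omega$, the equality holds for some $x\in\Omega$. Choose $s\in\Sigma$ with $sx\in\bB^+$. The element $s$ is a unit of $\Omega$, and $[a,s]\in\hbar\Omega a\Omega$ by \eqref{central}. So the equality holds for $sx$, and hence for one of its homogeneous components.
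\end{proof}

\subsection{A restriction functor}\label{functor}
In the rest of this section $L$ is a large leaf. Replacing it by the union of its translates, we assume that it is $\C^\times$-invariant. Let $\fm$ be the augmentation ideal of $\bZ$ and put $R_0=\bB/\fm\bB$, so that $V_0=\Spec R_0$. We shall use only that $\bZ$ is an affine graded central subalgebra containing $\hbar$, and that $\D$ is a set of homogeneous $\bZ$-linear derivations which spans the tangent spaces of $L$. The field $K$ consists of the $\D$-constants in the centre of $Q(B)$.

Let $\D$ act on $V_0\times\C^s$ through the first factor. Then
\begin{itemize}
\item[$(*)$] an irreducible closed subset which is preserved by $\D$ and meets $L\times\C^s$ has the form $\oL\times Y$.
\end{itemize}
Indeed, it lies in $\oL\times\C^s$, and by generic smoothness the general fibre of its projection to $\C^s$ has dimension $\dim L$.

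Let $\cA$ be the graded algebra of operators on $\bB$ generated by $\D$ and the left and right multiplications. An \textit{object} is a graded subquotient of a finite direct sum of shifts of the $\cA$-module $\bB$. Objects are finitely generated left $\bB$-modules. If a finitely generated left $\bB$-module $M$ is killed by a power of $\fm$, let $\ell(M)$ be the sum of the lengths of the $R_0$-modules $\fm^kM/\fm^{k+1}M$ at the generic point of $L$. The function $\ell$ is additive. By $(*)$, an object with $\ell=0$ has support disjoint from $L$.

An object $C$ killed by $\fm$ is \textit{critical} if $\ell(C)>0$ and $\ell(C/C')=0$ for all subobjects $C'\neq0$. Such a $C$ is a torsion-free $\C[\oL]$-module. Indeed, the ideal of $\oL$ times $C$ is a subobject on which $\ell$ is smaller, so it vanishes, and the same then applies to the torsion submodule. By induction on $\ell$, the object $R_0$ has a finite filtration whose factors are critical or have $\ell=0$. Let $C_1,\dots,C_p$ be the critical factors, and let $E$ be the injective hull of $C=\bigoplus C_i$ in the category of graded $\cA$-modules. Define
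\[ h(M)=\mathrm{Hom}_{\cA}(M,E),\qquad \omega(M)=h(M)^*,\qquad \Gamma=\mathrm{End}_{\cA}(E), \]
where in each case we take the direct sum of the homogeneous maps of all degrees. The functors $h$ and $\omega$ are exact and $\bZ$-linear, and $\Gamma$ acts on them. In particular $\omega(M/\fa M)=\omega(M)/\fa\,\omega(M)$ for homogeneous ideals $\fa$ of $\bZ$.

\begin{lem}
{\rm(1)} There is $c>0$ such that $c^{-1}\ell(M)\leq\dim\omega(M)\leq c\,\ell(M)$ for all objects $M$ killed by a power of $\fm$.

{\rm(2)} For every object $M$, each element of $h(M)$ is killed by a power of $\fm$, and $\omega(M)$ is a finitely generated $\bZ$-module.
\end{lem}

\begin{proof}
(1) If $\ell(M)=0$ then $h(M)=0$, because $C$ is essential in $E$. In general, Artin--Rees shows that $M$ is a subquotient of a sum of shifts of some $\bB/\fm^k\bB$. So $M$ has a finite filtration whose factors have $\ell=0$ or are non-zero subobjects of shifts of the $C_i$. It therefore suffices to show that the non-zero spaces $h(C_i)$ are finite dimensional.

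Take finitely many linearly independent homogeneous elements of $h(C_i)$. Some non-zero subobject of $C_i$ is mapped into $C$ by all of them, and their restrictions to it are independent. They give $\C$-independent $\C(L)$-linear maps $C_i\otimes\C(L)\to C\otimes\C(L)$ commuting with $\D$. The $\D$-constants of $\C(L)$ are $\C$, so differentiating a shortest relation shows that these maps are independent over $\C(L)$. There are thus at most $\ell(C_i)\ell(C)$ of them.

(2) Let $N$ be the image of a homogeneous map $M\to E$. The essential submodule $N\cap C$ is killed by $\fm$, so $\fm^kN=0$ for some $k$ by Artin--Rees. The socle of the $\bZ$-module $h(M)$ is $h(M/\fm M)$, which is finite dimensional by (1). By graded Matlis duality $\omega(M)$ is finitely generated.
\end{proof}

\subsection{}\label{alg} The codimension of $\oL\setminus L$ enters only in the next result. Let $M$ be an object and $W\subseteq h(M)$ a graded $\Gamma$-submodule. Let $W_k\subseteq W$ be the annihilator of $\fm^k$, and put
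\[ M_k=\bigcap_{f\in W_k}\ker f,\qquad M_\infty=\bigcap_kM_k . \]

\begin{prop}
Each $M/M_k$ is supported on $\oL$. There is $c$ such that $M_{k+c}\subseteq M_\infty+\fm^kM$ for all $k$, and $W=h(M/M_\infty)$. Consequently every graded $\Gamma$-submodule of $\omega(M)$ is $\omega(M')$ for some subobject $M'$ of $M$.
\end{prop}

\begin{proof}
A homogeneous basis of $W_k$ embeds $M/M_k$ in a finite sum of shifts of $E$. Any map $M/M_k\to E$ extends to this sum, so $h(M/M_k)=W_k$. It follows that $h(M/(M_{k+1}+\fm^kM))$ is also $W_k$. By Lemma \ref{functor}(1), the object $M_k/(M_{k+1}+\fm^kM)$ has $\ell=0$, so its support misses $L$.

We have $\fm M_k\subseteq M_{k+1}$. So $N=\bigoplus_kM_k/M_{k+1}$ is a module over $R_0[y_1,\dots,y_s]$, where the $y_i$ act as homogeneous generators of $\fm$, and $\D$ acts compatibly, killing the $y_i$. Let $N_0$ be the finitely generated submodule generated by $M/M_1$. We have just seen that $N$ and $N_0$ agree over $U=L\times\C^s$. Moreover $N$ has no non-zero section supported outside $U$, because $E$ contains no non-zero object with $\ell=0$. This proves the assertion about supports, and shows that $N$ embeds in the module of sections of $N_0$ over $U$.

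By $(*)$, the closure of any associated prime of $N_0$ in $U$ has the form $\oL\times Y$. Theorem \ref{facts}(b) now shows that $N$ is finitely generated, say by the summands with $k\leq c$. Hence $M_{k+c}\subseteq\fm^kM+M_j$ for every $j$. Each graded piece of $M$ is finite dimensional, so in any given degree $M_j=M_\infty$ for large $j$. This proves the inclusion.

Finally, any $f\in h(M/M_\infty)$ is killed by some $\fm^k$. It then vanishes on $M_{k+c}$ and so lies in $W$. The last statement follows by duality.
\end{proof}

\subsection{}\label{endo} We now use the primeness of $\bB$.

\begin{lem}
Let $J$ be a non-zero stable ideal of $\bB$.

{\rm(1)} The $\bZ$-module $\omega(J)$ is non-zero and torsion-free, and $\omega(\bB/J)$ is torsion.

{\rm(2)} The field $K$ is finite over $\Frac Z$.

{\rm(3)} Suppose that $\bZ$ is normal and $K=\Frac Z$. Let $\widehat\bZ_\fq$ be the completed local ring at a prime $\fq$. Then $\omega(J)\otimes_\bZ\widehat\bZ_\fq$ has no non-trivial $\widehat\bZ_\fq$-linear idempotent commuting with $\Gamma$.
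\end{lem}

\begin{proof}
(1) The module $T=\omega(\bB)$ is non-zero by Lemma \ref{functor}(1), and torsion-free by exactness. The Hilbert--Samuel function $H(k)=\ell(\bB/\fm^k\bB)$ is eventually a polynomial. It is comparable with $\dim T/\fm^kT$, so its degree is $D=\dim\bZ$. By Goldie's theorem for $B$, the ideal $J$ contains a homogeneous regular element $s$. Artin--Rees gives $k_0$ with $\bB s\cap\fm^k\bB\subseteq\fm^{k-k_0}\bB s$ for $k\geq k_0$. Therefore
\[ \ell(\bB/(J+\fm^k\bB))\leq H(k)-H(k-k_0)=O(k^{D-1}). \]
By Lemma \ref{functor}(1), $\omega(\bB/J)$ has dimension less than $D$. So it is torsion, and $\omega(J)\neq0$.

(2) For $q\in K$, the set $J_q=\{b\in\bB:qb\in\bB\}$ is a non-zero stable ideal, and $q:J_q\to\bB$ is $\cA$-linear. By (1), $q$ acts on $T\otimes_\bZ(\Frac Z)[\hbar^{\pm1}]$. The degree zero part of this module thus becomes a $K$-vector space. It is non-zero and finite dimensional over $\Frac Z$.

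(3) Let $\phi$ be a $\Gamma$-endomorphism of $\omega(J)$, homogeneous of degree $j$. By Proposition \ref{alg} its graph is $\omega(M')$ for a subobject $M'\subseteq J\oplus J(j)$. The kernel of the first projection $M'\to J$ is killed by $\omega$, so it is zero by (1). Thus $M'$ is the graph of a homogeneous $\cA$-linear map from a non-zero ideal to $\bB$. A bimodule map of this kind is multiplication by $q\hbar^j$, with $q$ central in $Q(B)$. Since it commutes with $\D$ we have $q\in K$. Hence $\phi$ is multiplication by an element of $\Frac\bZ$. This element preserves the finitely generated module $\omega(J)$, so it lies in $\bZ$.

We have shown that $\mathrm{End}_\Gamma\,\omega(J)=\bZ$. The image of $\Gamma$ in $\mathrm{End}_\bZ\,\omega(J)$ is a finite $\bZ$-module, so its commutant is compatible with flat base change. After completion the commutant is therefore the local ring $\widehat\bZ_\fq$.
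\end{proof}

\subsection{}\label{vis} Call a prime $P$ of $R$ \textit{visible} if it is stable and $L\subseteq\var(P)$. We write $P\cap\bZ$ for its preimage in $\bZ$.

\begin{lem}
{\rm(1)} If $P$ is visible then $\dim\var(P)=\dim L+\dim\bZ/(P\cap\bZ)$.

{\rm(2)} Let $M$ be an object killed by a power of $\hbar$, and $\fq$ a prime of $\bZ$. Then $\omega(M)_\fq\neq0$ if and only if $\supp M$ contains a visible prime $P$ with $P\cap\bZ\subseteq\fq$.
\end{lem}

\begin{proof}
Let $P$ be a stable prime and $N$ a non-zero object which is a torsion-free $R/P$-module. By Lemma \ref{functor} and Nakayama's lemma, $\omega(N)\neq0$ exactly when $\ell(N/\fm N)>0$, that is, when $P$ is visible. In that case $\omega(N)$ is torsion-free over $\bZ/(P\cap\bZ)$ by exactness. So the dimension of this ring is the degree of the Hilbert--Samuel function $\ell(N/\fm^kN)$. That degree is the codimension of $L$ in $\var(P)$, since $L$ is open in $V_0$. Taking $N=R/P$ gives (1). Associated primes are stable, so $M$ has a finite filtration whose factors are objects such as $N$, and (2) follows.
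\end{proof}

\section{Proof of Theorem \ref{Main}}\label{proof}

\subsection{Proof of (1)}\label{pf1}
Filter $B$ by $\deg'b=-\nu(b)$, and write $\oB=\gr'B$. The degrees lie in $\frac1e\Z$, where $e=e_1\cdots e_r$. Since $\bB\subseteq\Omega$ we have $\deg'\leq\deg$, and the image of $R$ in $\oB$ is central by \eqref{central}. We make two claims.

\begin{claim}[\bf 1] The ring $\oB$ is semiprime and has exactly $r$ minimal primes.
\end{claim}

\begin{claim}[\bf 2] The ring $\oB$ is a finitely generated torsion-free module over a graded Noether normalisation $R_1$ of $R$.
\end{claim}

Granting these, choose $b_1,\dots,b_s\in B$ whose symbols generate $\oB$ over $R$. The degrees in $\oB$ are bounded below, and $\nu$ is finite on non-zero elements. By induction on $\deg'b$, every $b\neq0$ is a sum $\sum a_jb_j$ with $\deg a_j\leq\deg'b-\deg'b_j$. Hence
\[ \deg b\leq\deg'b+\max_j(\deg b_j-\deg'b_j), \]
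and (1) follows. We record two consequences. First, $\bB^+\subseteq\hbar^{-c}\bB$ for some $c$. Secondly, $\F'$ is a good filtration, so the support of $\oB$ is $V$, and Claim (2) recovers the equidimensionality of $V$ \cite[Theorem 0.4]{YZ}.\medskip

\noindent\textit{Proof of Claim (1).} Let $\fp_i$ be the graded ideal of $\oB$ spanned by the symbols of the elements $b$ with $v_i(b)/e_i>\nu(b)$. By the definition of $\nu$ we have $\bigcap_i\fp_i=0$. Suppose that the symbols of $a,b\in B$ are not in $\fp_i$, and choose $x=x_0\hbar^j$ as in Lemma \ref{val}. Then $v_i(x)=\nu(x)=0$ and
\[ \nu(axb)=v_i(axb)/e_i=\nu(a)+\nu(b). \]
So the product of the symbols of $a$, $x_0$ and $b$ is not in $\fp_i$, and $\fp_i$ is prime. If $i\neq j$, a homogeneous element of $\bB^+\cap\fM_j$ outside $\fM_i$ gives an element of $\fp_j\setminus\fp_i$. The $\fp_i$ are therefore the distinct minimal primes.\medskip

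\noindent\textit{Proof of Claim (2).} Sending $b\hbar^j$ to the symbol of $b$ identifies the $R$-module $\oB$ with
\[ \bigoplus_{0\leq\lambda<1}\ (Q_{\geq\lambda}\cap B[\hbar^{\pm1}])\big/(Q_{>\lambda}\cap B[\hbar^{\pm1}]). \]
This embeds in $\bigoplus_{0\leq\lambda<1}Q_{\geq\lambda}/Q_{>\lambda}$, which has finite length over $\Lambda/\hbar\Lambda=R\otimes_{R_1}\Frac R_1$ by Proposition \ref{val}. So $\oB$ is torsion-free of finite rank over $R_1$. By Claim (1), $\oB\otimes_{R_1}\Frac R_1$ is a finite dimensional semisimple algebra, and its trace form is non-degenerate.

Let $g\in\oB$ be homogeneous. Then $g^e$ has integer degree, so it is the image of some $x$ under the natural ring homomorphism $\bB^+\to\oB$. As $\Omega$ is integral, the ring generated by $\bB$ and $x$ lies in $\hbar^{-k}(\Lambda\cap B[\hbar^{\pm1}])$ for some $k$. By Lemma \ref{loc} it is a finitely generated left $\bB$-module. Its image in $\oB$ is thus finite over $R$, and $g$ is integral over $R_1$. Since $R_1$ is normal, the trace of $g$ lies in $R_1$. By linearity this holds for every element of $\oB$. Choose a basis of $\oB\otimes_{R_1}\Frac R_1$ inside $\oB$. Then $\oB$ lies in the $R_1$-span of the dual basis, which proves the claim.

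\subsection{Proof of (2)}
Apply Proposition \ref{alg} to $M=\bB$ and $W=h(\bB)$. Then $\omega(M_\infty)=0$, so $M_\infty=0$ by Lemma \ref{endo}(1). Thus $M_{1+c}\subseteq\fm\bB$, and $V_0\subseteq\supp\bB/M_{1+c}\subseteq\oL$.

\subsection{Proof of (3)}\label{pf3}
By Lemma \ref{endo}(2), $K$ is finite over $\Frac Z$. So $\tZ$ is a connected graded normal domain, finite over $\bZ$. Put $\tB=\bB\tZ\subseteq Q$. This is a prime ring, finite over $\bB$, and $\tB/\hbar\tB$ is a quotient of $R\otimes\tZ/\hbar\tZ$. Thus $\tB$ is the Rees algebra of a suitable filtration, and
\[ \widetilde V=\Spec\,\tB/\hbar\tB \]
is closed in $V\times S$ and finite over $V$. Applying Artin--Rees to $\bB\subseteq\tB$, first with $\hbar$ and then with $\fm$, we see that $\widetilde V\to V$ is surjective and that the fibre of $\widetilde V$ over the vertex of $S$ is $V_0$. The derivations in $\D$ act $\tZ$-linearly on $\tB$. So \ref{functor}--\ref{vis} apply to $\tB$ and $\tZ$, and $\widetilde V$ is equidimensional by \ref{pf1}.

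For the rest of this subsection we may therefore assume that $\bZ=\tZ$. We must study the fibres of $\pi:V\to S$.

\begin{claim}[\bf 3] Over each homogeneous prime $\fq$ of $\bZ$ containing $\hbar$ there lies exactly one visible prime.
\end{claim}

Assume the claim. A component of $V$ containing $L$ is visible, so Lemma \ref{vis}(1) gives $n\leq\dim L+\dim S$. The claim, applied to a component of $S$, gives the opposite inequality. As $V$ is equidimensional, every component of every fibre of $\pi$ has dimension at least $\dim L$.

Let $s\in S$ have trivial stabiliser in $\C^\times$, and let $\fq$ define the curve $\C^\times s\cup\{0\}$. Then $\pi^{-1}(\C^\times s)\cong\C^\times\times\pi^{-1}(s)$, and this is non-empty by the claim. Let $F$ be a component of $\pi^{-1}(s)$ and let $Y$ be the closure of $\C^\times F$. The ideal of $Y$ is minimal over $\fq R$, hence stable, and it lies over $\fq$. The set $Y\cap V_0$ contains the vertex and is cut out in $Y$ by one equation, so it has dimension $\dim F\geq\dim L$. Since $V_0=\oL$, it follows that $\dim F=\dim L$ and that $Y$ is visible. By the claim $Y$ is unique, and hence so is $F$. The bracket has rank at least $\dim L$ on a $\C^\times$-invariant open subset of $Y$ containing $L$, and this subset meets $F$. So the Poisson subvariety $F$ has a dense leaf.

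For arbitrary $s$, replace $\bB$ and $\bZ$ by $\bB[u]$ and $\bZ[u]$, where $u$ is a central variable of degree one killed by $\D$. Then $K$ becomes $K(u)$ and all our assumptions persist. The point $(s,1)$ has trivial stabiliser, and the fibre over it is $\pi^{-1}(s)$. This proves (3). It also shows that the components of $V$ are exactly the visible primes over the components of $S$.\medskip

\noindent\textit{Proof of Claim (3).} Put $T=\omega(\bB)$ and $N_k=\bB/\fq^k\bB$. Since $T$ is a faithful finitely generated $\bZ$-module, $\omega(N_1)_\fq=(T/\fq T)_\fq\neq0$. So a visible prime over $\fq$ exists, by Lemma \ref{vis}(2). A minimal prime over $\fq R$ contained in it is again visible and lies over $\fq$, so the two coincide by Lemma \ref{vis}(1). Thus the visible primes $P_1,\dots,P_l$ over $\fq$ are minimal over $\fq R$. Suppose that $l\geq2$.

Let $N_k'$ be the largest subobject of $N_k$ whose support contains none of $P_2,\dots,P_l$. Let $N_k''$ be the largest whose support does not contain $P_1$. Consider the kernel of $\hbar$ on $N_k/N_k'$, and an associated prime $P$ of this $R$-module. The sections supported on $\var(P)$ form a non-zero subobject, so $P\subseteq P_i$ for some $i\geq2$, and then $P=P_i$. The successive quotients of the kernels of the powers of $\hbar$ embed in the kernel of $\hbar$. Hence $N_k/N_k'$ is supported on $\bigcup_{i\geq2}\var(P_i)$. Similarly $N_k/N_k''$ is supported on $\var(P_1)$.

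So the supports of $N_k'\cap N_k''$ and of $N_k/(N_k'+N_k'')$ contain no $P_i$. Lemma \ref{vis}(2) gives
\[ (T/\fq^kT)_\fq=\omega(N_k')_\fq\oplus\omega(N_k'')_\fq , \]
with both summands non-zero. These decompositions are $\Gamma$-invariant and compatible as $k$ varies. Their limit contradicts Lemma \ref{endo}(3).

\subsection{Proof of (4)}
We return to the original $\bB$ and to the ring $\Omega$ of \ref{val}. The ring $\Omega\tZ$ is stable and integral, so $\tZ\subseteq\Omega$. Put $M=\Omega\cap\tB[\hbar^{-1}]$. Choose a non-zero homogeneous $z\in\bZ$ with $z\tZ\subseteq\bZ$. Then $zM\subseteq\bB^+\subseteq\hbar^{-c}\bB$, so $M$ is isomorphic to a shift of a stable ideal of $\tB$. We use the functor $\omega$ attached to $\tB$ and $\tZ$.

Since $\Sigma^{-1}M=\Omega$, the Chinese remainder theorem shows that the injection
\[ M/\hbar^kM\longrightarrow\bigoplus_{i=1}^r M/(M\cap\fM_i^{ke_i}) \]
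has cokernel of dimension less than $n$. The support of the $i$th summand is defined by the kernel of $\tB/\hbar\tB\to\Omega/\fM_i$. This kernel is prime, as the image is central in a simple ring, and it avoids $\Sigma$. So the support is a component $Y_i$ of $\widetilde V$.

Let $\fq$ define a component of $S$, and let $Y$ be the component of $\widetilde V$ over it. By Lemma \ref{vis} and \ref{pf3}, the displayed map decomposes $\omega(M/\hbar^kM)_\fq$ into non-zero $\Gamma$-invariant summands, one for each $i$ with $Y_i=Y$. These decompositions are compatible as $k$ varies, so Lemma \ref{endo} shows that there is exactly one such $i$. Hence the $\fM_i$ are in bijection with the components of $S$. By Claim (1) so are the minimal primes of $\oB$, and $\oB$ is prime if $S$ is irreducible.

Suppose finally that some equivalent filtration has a prime associated graded ring. Its degree function differs from $-\nu$ by a bounded amount. So there is $c$ such that, for all non-zero homogeneous $a,b\in\bB^+$, some non-zero $x\in B$ satisfies
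\[ \nu(axb)\leq\nu(a)+\nu(x)+\nu(b)+c. \]
If $r\geq2$, take $a\in\fM_1^k\setminus\fM_2$ and $b\in(\fM_2\cdots\fM_r)^k\setminus\fM_1$. Then $\nu(a)=\nu(b)=0$, while $\nu(axb)\geq\nu(x)+k/e$ for all $x$. For large $k$ this is a contradiction. So $r=1$ and $S$ is irreducible, which completes the proof.\qed

\end{document}
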